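\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\mathrm{Log}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The small order limit via the mean value formula]{The small order limit of $s$-harmonic functions via the mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider functions $u_s$ which are $s$-harmonic in a bounded open set $\Omega\subset\R^N$ and agree with a fixed bounded function outside $\Omega$. For sets of class $C^2$, Jarohs, Sen and Weth determined the limit of $u_s$ as $s\to0^+$ and its first order correction. We give a short proof of their theorem, based on Riesz's mean value formula and dominated convergence. It applies to uniformly bounded solutions on any bounded open set. For sets of class $C^2$, the same formula shows that $u_s$ is real analytic in $s\in(0,1)$, and this leads to a short proof of their formula for $\partial_su_s$ as well.
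\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

When the order of a nonlocal equation tends to zero, its solutions are increasingly governed by distant values of the data. The model operator for this effect is the fractional Laplacian
\begin{equation}\label{eq:fraclap}
(-\Delta)^su(x)=c_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\qquad c_{N,s}=\frac{s\,4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)},
\end{equation}
with $s\in(0,1)$. Throughout the paper, $N\ge2$ and $\Omega\subset\R^N$ is open and bounded. A function $u\in L^\infty(\R^N)$ is called \emph{$s$-harmonic} in $\Omega$ if $\int_{\R^N}u\,(-\Delta)^s\phi\,dx=0$ for all $\phi\in C_c^\infty(\Omega)$. Given $g\in L^\infty(\R^N\setminus\Omega)$, we study the problems
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^su=0&\text{in }\Omega,\\
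u=g&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
If $\partial\Omega$ is of class $C^2$, there is exactly one bounded solution $u_s=\PP_sg$. It is given in $\Omega$ by
\begin{equation}\label{eq:poisson}
u_s(x)=\int_{\R^N\setminus\Omega}P_s(x,y)g(y)\,dy,
\end{equation}
where the Poisson kernel $P_s(x,\cdot)$ is a probability density; see \cite{A15,BKK08}. In particular,
\begin{equation}\label{eq:max}
\|u_s\|_{L^\infty(\R^N)}\le\|g\|_{L^\infty(\R^N\setminus\Omega)}.
\end{equation}

Jarohs, Sen and Weth \cite{JSeW26} asked when $u_s$ converges as $s\to0^+$, whether it has a first order expansion at $s=0$, and how it depends on $s>0$. Their main theorem answers the first two questions, and our main purpose is to give a simpler proof of it. The statement uses the following notion from \cite{JSaW20}, in which $\delta(x):=\dist(x,\partial\Omega)$.

\begin{definition}
Functions $v_s:\Omega\to\R$ converge to $v$ \emph{almost uniformly in $\Omega$} as $s\to0^+$ if $\|\delta^\eps(v_s-v)\|_{L^\infty(\Omega)}\to0$ for each $\eps>0$.
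\end{definition}

We write $B_t=B_t(0)$, denote the area of $\partial B_1$ by $\omega$, and put $c_N:=2/\omega=\Gamma(\frac N2)\pi^{-N/2}$. We fix, once and for all, a radius $R\ge1$ with
\[
\Omega\subset B_{R/4}.
\]
The spherical means of $g$ are
\[
\tilde g(t):=\frac1\omega\int_{\partial B_1}g(t\theta)\,d\sigma(\theta)\qquad\text{for a.e. }t\ge R.
\]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be open and bounded, let $g\in L^\infty(\R^N\setminus\Omega)$, and let $u_s$, $s\in(0,\frac12]$, be solutions of \eqref{eq:main} with $M:=\sup_s\|u_s\|_{L^\infty(\R^N)}<\infty$. Suppose that $c_g:=\lim_{t\to\infty}\tilde g(t)$ exists.
\begin{enumerate}
\item[(i)] As $s\to0^+$, we have $u_s\to c_g$ almost uniformly in $\Omega$.
\item[(ii)] Suppose in addition that
\begin{equation}\label{eq:dini}
\int_R^\infty|\tilde g(t)-c_g|\,\frac{dt}t<\infty.
\end{equation}
Then the limit
\begin{equation}\label{eq:Lg}
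L_g(x):=c_N\lim_{\rho\to\infty}\int_{B_\rho\setminus\Omega}\frac{g(y)-c_g}{|x-y|^N}\,dy
\end{equation}
exists for every $x\in\Omega$, and
\[
\frac{u_s-c_g}s\to L_g\qquad\text{almost uniformly in $\Omega$ as $s\to0^+$.}
\]
\end{enumerate}
\end{theorem}

If $\partial\Omega$ is of class $C^2$, the condition $M<\infty$ holds by \eqref{eq:max}, and Theorem~\ref{thm:main} is exactly \cite[Theorem~1.3]{JSeW26}. The proof given there derives the asymptotics of the kernel $P_s$ of $\Omega$. It relies on boundary estimates for $P_s$ which are uniform in $s$, and on estimates from \cite{JSaW20} for the Riesz potential, for the regular part of the Green function, and for integrals of powers of $\delta$.

We work instead with the mean value formula on a single ball around $x$, whose kernel is explicit. This formula involves the unknown values of $u_s$ in $\Omega$, but it gives them a total weight of only $O(s)$. We therefore apply it twice. Boundedness of $u_s$ makes their contribution $O(s)$, which gives (i). Once $c_g$ has been subtracted, (i) makes their contribution $o(s)$, which gives (ii).

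\begin{remark}\label{rem:credit}
Several ingredients come from earlier work. The Poisson kernel of a ball is used in \cite[Section~3]{JSeW26} to show that bounded $s$-harmonic functions become locally flat. The comparison of $|x-y|^{-N}$ with $|y|^{-N}$ at infinity, and the use of a logarithmic bound to discard a boundary layer, appear in \cite[Section~5]{JSeW26}. The average $A_s$ in Section~\ref{sec:zero} corresponds to the contribution from infinity introduced for fractional perimeters in \cite{DFPV13}; see also \cite{DFP26,DPPP26}. Our observation is that the formula on balls already yields the full expansion, so that no asymptotic information on $P_s$ is needed.
\end{remark}

The mean value formula also answers the third question. To state the result, let $L^1_0(\R^N)$ be the space of functions $F$ with $(1+|\cdot|)^{-N}F\in L^1(\R^N)$. The logarithmic Laplacian $L_\Delta$ of Chen and Weth \cite{CW19} is the operator with symbol $2\log|\xi|$. It acts on $F\in L^1_0(\R^N)$ by $\langle L_\Delta F,\phi\rangle=\int F\,L_\Delta\phi\,dx$. The complementary Poisson kernel of \cite{JSaW25} and the associated operator are
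\[
P_s^c(x,z):=c_N\int_{\R^N\setminus\Omega}\frac{P_s(z,y)}{|x-y|^N}\,dy,
\qquad
\PP_s^cf(x):=\int_\Omega P_s^c(x,z)f(z)\,dz\qquad(x,z\in\Omega).
\]
Finally, the fractional-logarithmic Laplacian of Chen, Chen and Hauer \cite{CCH26} is the derivative of \eqref{eq:fraclap} with respect to $s$, that is,\footnote{In \cite{JSeW26} the last coefficient is printed as $\partial_sc_{N,s}$, but the operator is used there as $\partial_s(-\Delta)^s$, as it is here.}
\[
(-\Delta)^{s+\Log}g(x)=-2c_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{g(x)-g(y)}{|x-y|^{N+2s}}\log|x-y|\,dy+\frac{\partial_sc_{N,s}}{c_{N,s}}(-\Delta)^sg(x).
\]

\begin{theorem}\label{thm:diff}
Let $\Omega\subset\R^N$ be open and bounded with $C^2$ boundary, let $g\in L^\infty(\R^N)$, and let $u_s=\PP_sg$.
\begin{enumerate}
\item[(i)] The map $(0,1)\to L^\infty(\Omega)$, $s\mapsto u_s$, is real analytic.
\item[(ii)] Suppose that $g$ is of class $C^\alpha$ in a neighborhood of $\overline\Omega$, where $\alpha\in(0,1]$. Let $s\in(0,\frac\alpha2)$ and $f_s:=(-\Delta)^sg$. Then $\partial_su_s$ is the only bounded function which vanishes outside $\Omega$ and satisfies, in the sense of distributions,
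\begin{equation}\label{eq:deriv}
(-\Delta)^s\partial_su_s=\PP_s^cf_s+L_\Delta(1_\Omega f_s)-(-\Delta)^{s+\Log}g\qquad\text{in }\Omega.
\end{equation}
If the distribution $f_s$ belongs to $L^1_0(\R^N)$, the right hand side equals $\PP_s^cf_s-L_\Delta(1_{\R^N\setminus\Omega}f_s)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii), together with $C^1$ dependence on $s\in(0,\frac\alpha2)$ for such data, is \cite[Theorem~1.7]{JSeW26}. It is deduced there from the differentiability theorem for the Green operator in \cite{JSaW25}, which we do not use. Part (i) covers all bounded data and all $s\in(0,1)$. The contraction estimate in its proof is an analytic form of the geometric bound of Kyprianou, Osojnik and Shardlow \cite{KOS18} for the number of steps in the fractional walk on spheres.
\end{remark}

Section~\ref{sec:prelim} contains the mean value formula and an elementary kernel estimate. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:zero} and~\ref{sec:first}. Section~\ref{sec:diff}, which is independent of these two sections, contains the proof of Theorem~\ref{thm:diff}.

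\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:first}, the letter $C$ denotes constants which depend only on $N$.

\subsection{The mean value formula}
For a radius $r>0$, which we suppress in the notation, and $s\in[0,1)$, put
\[
w_s(t):=\begin{cases}(t^2/r^2-1)^{-s},&t>r,\\0,&t\le r,\end{cases}
\qquad k_s(t):=\frac{w_s(t)}{t^N},
\qquad \gamma_s:=c_N\frac{\sin\pi s}\pi.
\]
Note that $\omega\gamma_s\le2s$, and that $\gamma_s/s\to c_N$ as $s\to0^+$. The following classical fact goes back to M.~Riesz \cite{R38}; for distributional solutions see \cite[Chapter~I.6]{L72}, \cite{BB99} or \cite[Corollary~4.4]{CDL15}. It is the only result quoted in the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:mean}
Let $s\in(0,1)$, and let $u\in L^\infty(\R^N)$ be $s$-harmonic in $\Omega$. Then $u$ has a representative which is continuous in $\Omega$ and satisfies
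\begin{equation}\label{eq:mean}
u(x)=\gamma_s\int_{\R^N}k_s(|x-y|)\,u(y)\,dy\qquad\text{for $x\in\Omega$ and $0<r<\delta(x)$.}
\end{equation}
\end{lemma}

We always use this representative. To bring in the spherical means $\tilde u$ of $u$, we subtract a radial tail from the kernel and set
\[
J_s(x,y):=k_s(|x-y|)-1_{\{|y|>R\}}\,k_s(|y|).
\]
Integrating the tail in polar coordinates, we can write \eqref{eq:mean} as
\begin{equation}\label{eq:split}
\frac{u(x)}{\gamma_s}=\int_{\R^N}J_s(x,y)u(y)\,dy+\omega\int_R^\infty w_s(t)\,\tilde u(t)\,\frac{dt}t.
\end{equation}
Since $\delta\le R/4$ in $\Omega$, only radii $r\le R/4$ occur. For these radii and $t\ge R$ we have $t^2/r^2-1\ge t^2/R^2$, and so
\begin{equation}\label{eq:wtail}
0\le w_s(t)\le(R/t)^{2s}\le1\qquad\text{for }t\ge R.
\end{equation}

\subsection{A kernel estimate}
After the subtraction, the kernel remains integrable at $s=0$.

\begin{lemma}\label{lem:kernel}
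Let $0<r\le R/4$. Then
\begin{gather}
\|J_s(x,\cdot)\|_{L^1(\R^N)}\le C\log\frac Rr\qquad\text{for $x\in\Omega$ and $s\in[0,\tfrac12]$,}\label{eq:Jbound}\\
\sup_{x\in\Omega}\|J_s(x,\cdot)-J_0(x,\cdot)\|_{L^1(\R^N)}\to0\qquad\text{as }s\to0^+.\label{eq:Jlimit}
\end{gather}
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $s\in[0,\frac12]$. For $t\ge2r$ we have $w_s(t)\le1$, and hence
\[
|k_s'(t)|=\Bigl(N+\frac{2st^2}{t^2-r^2}\Bigr)\frac{w_s(t)}{t^{N+1}}\le\frac{N+2}{t^{N+1}}.
\]
If $|y|>R$, the numbers $|x-y|$ and $|y|$ are at least $|y|/2\ge2r$ and differ by at most $R/4$. Thus $|J_s(x,y)|\le CR|y|^{-N-1}$, which gives
\begin{equation}\label{eq:far}
\int_{|y|>\rho}|J_s(x,y)|\,dy\le\frac{CR}\rho\qquad\text{for }\rho\ge R.
\end{equation}
Next, we have $w_s\le1+w_{1/2}$ and
\[
\int_r^\infty w_{1/2}(t)\,\frac{dt}t=\int_1^\infty\frac{d\tau}{\tau\sqrt{\tau^2-1}}=\frac\pi2.
\]
Therefore
\[
\int_{B_R}|J_s(x,y)|\,dy\le\omega\int_r^{2R}w_s(t)\,\frac{dt}t\le\omega\Bigl(\log\frac{2R}r+\frac\pi2\Bigr).
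\]
Adding \eqref{eq:far} with $\rho=R$ proves \eqref{eq:Jbound}, because $\log(R/r)\ge1$. Similarly, for each $\rho\ge R$,
\[
\sup_{x\in\Omega}\|J_s(x,\cdot)-J_0(x,\cdot)\|_{L^1(\R^N)}\le2\omega\int_r^{2\rho}|w_s(t)-1|\,\frac{dt}t+\frac{CR}\rho.
\]
The integral tends to zero as $s\to0^+$ by dominated convergence. Letting $\rho\to\infty$ afterwards, we obtain \eqref{eq:Jlimit}.
\end{proof}

\section{The limit of the solution at \texorpdfstring{$s=0$}{s=0}}\label{sec:zero}

We first show that every bounded $s$-harmonic function $u$ is close to the constant
\begin{equation}\label{eq:A}
A_s(u):=2s\int_R^\infty\Bigl(\frac Rt\Bigr)^{2s}\tilde u(t)\,\frac{dt}t=\int_0^\infty\tilde u\bigl(Re^{\tau/(2s)}\bigr)e^{-\tau}\,d\tau.
\end{equation}

\begin{proposition}\label{prop:flat}
If $s\in(0,\frac12]$ and $u\in L^\infty(\R^N)$ is $s$-harmonic in $\Omega$, then
\[
|u(x)-A_s(u)|\le Cs\,\|u\|_{L^\infty(\R^N)}\log\frac R{\delta(x)}\qquad\text{for }x\in\Omega.
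\]
\end{proposition}

\begin{proof}
Take $r=\delta(x)/2$. By \eqref{eq:wtail}, the function $m(t):=2s(R/t)^{2s}-\omega\gamma_sw_s(t)$ is nonnegative for $t\ge R$. Formula \eqref{eq:split} reads
\[
u(x)-A_s(u)=\gamma_s\int_{\R^N}J_s(x,y)u(y)\,dy-\int_R^\infty m(t)\,\tilde u(t)\,\frac{dt}t.
\]
Applied to the constant function $1$, this identity shows that $\int_R^\infty m(t)\frac{dt}t=\gamma_s\int_{\R^N}J_s(x,y)\,dy$. Consequently,
\[
|u(x)-A_s(u)|\le2\gamma_s\|J_s(x,\cdot)\|_{L^1(\R^N)}\|u\|_{L^\infty(\R^N)},
\]
and \eqref{eq:Jbound} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We have $A_s(u_s)=A_s(g)$, and $\delta^\eps\log(R/\delta)$ is bounded in $\Omega$ for each $\eps>0$. Hence Proposition~\ref{prop:flat} gives
\begin{equation}\label{eq:general}
u_s-A_s(g)\to0\qquad\text{almost uniformly in }\Omega.
\end{equation}
Moreover, $A_s(g)\to c_g$ by dominated convergence in the last integral of \eqref{eq:A}.
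\end{proof}

\begin{remark}
The existence of $c_g$ was not used for \eqref{eq:general}. So, for any bounded $g$, the functions $u_s$ converge at one point of $\Omega$ if and only if $A_s(g)$ converges, and then they converge almost uniformly. For example, if $g(y)=\sin^2(\log\log\log|y|)$ for large $|y|$, then dominated convergence in \eqref{eq:A} gives $A_s(g)=\sin^2(\log\log\frac1s)+o(1)$. Thus $u_s(x)$ has upper limit $1$ and lower limit $0$ at every $x\in\Omega$. This recovers \cite[Theorem~1.6]{JSeW26}.
\end{remark}

\section{The first order term}\label{sec:first}

We now insert the result of the previous section back into \eqref{eq:split}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Subtracting $c_g$ from $g$ and $u_s$, we may assume that $c_g=0$. Then $|A_s(g)|\le2s\int_R^\infty|\tilde g(t)|\frac{dt}t$. By \eqref{eq:dini} and Proposition~\ref{prop:flat}, there is a constant $K$ such that
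\begin{equation}\label{eq:apriori}
\frac{|u_s(x)|}s\le K\log\frac R{\delta(x)}\qquad\text{for $x\in\Omega$ and $s\in(0,\tfrac12]$.}
\end{equation}
In particular, $u_s\to0$ pointwise in $\Omega$. Since $|u_s|\le M$, it follows that
\begin{equation}\label{eq:L1}
\|u_s\|_{L^1(\Omega)}\to0\qquad\text{as }s\to0^+.
\end{equation}

Fix $r\in(0,R/4]$, and let $x\in\Omega_r:=\{z\in\Omega:\delta(z)>r\}$. For $y\notin\Omega$ we have $k_0(|x-y|)=|x-y|^{-N}$. Hence, for $\rho>R$,
\[
\int_{B_\rho\setminus\Omega}\frac{g(y)}{|x-y|^N}\,dy=\int_{B_\rho\setminus\Omega}J_0(x,y)g(y)\,dy+\omega\int_R^\rho\tilde g(t)\,\frac{dt}t.
\]
By \eqref{eq:Jbound} and \eqref{eq:dini}, the limit \eqref{eq:Lg} therefore exists, is bounded on $\Omega_r$, and satisfies
\[
\frac{L_g(x)}{c_N}=\int_{\R^N\setminus\Omega}J_0(x,y)g(y)\,dy+\omega\int_R^\infty\tilde g(t)\,\frac{dt}t.
\]
Subtracting this from \eqref{eq:split} for $u=u_s$, we get
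\[
\frac{u_s(x)}{\gamma_s}-\frac{L_g(x)}{c_N}
=\int_{\R^N}(J_s-J_0)(x,y)u_s(y)\,dy+\int_\Omega J_0(x,y)u_s(y)\,dy+\omega\int_R^\infty(w_s(t)-1)\tilde g(t)\,\frac{dt}t.
\]
Each of the three terms tends to zero as $s\to0^+$, uniformly in $x\in\Omega_r$. For the first, use \eqref{eq:Jlimit} and $|u_s|\le M$. For the second, use \eqref{eq:L1} and the bound $0\le J_0\le r^{-N}$ on $\Omega\times\Omega$. For the third, use \eqref{eq:wtail}, \eqref{eq:dini} and dominated convergence. As $\gamma_s/s\to c_N$, we conclude that $u_s/s\to L_g$ uniformly on $\Omega_r$.

Since $r$ was arbitrary, \eqref{eq:apriori} implies $|L_g|\le K\log(R/\delta)$ in all of $\Omega$. Using this bound and \eqref{eq:apriori} on $\Omega\setminus\Omega_r$, we find for every $\eps>0$ that
\[
\limsup_{s\to0^+}\Bigl\|\delta^\eps\Bigl(\frac{u_s}s-L_g\Bigr)\Bigr\|_{L^\infty(\Omega)}\le2K\sup_{0<t\le r}t^\eps\log\frac Rt.
\]
The right hand side tends to zero as $r\to0^+$. This completes the proof of Theorem~\ref{thm:main}.
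\end{proof}

\section{Analyticity of the solution for \texorpdfstring{$s>0$}{s>0}}\label{sec:diff}

From now on, $\partial\Omega$ is of class $C^2$. With $r=\delta(x)/2$, the mean value formula becomes a fixed point equation in $L^\infty(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:diff}(i)]
Put $\mu_s(z):=\gamma_s|z|^{-N}(|z|^2-1)^{-s}$ for $|z|>1$, and $\mu_s(z):=0$ otherwise. For $s\in(0,1)$ this is a probability density, by \eqref{eq:mean} with $u=1$. For complex $s$ with $0<a\le\operatorname{Re}s\le b<1$, we have
\[
\bigl||z|^{-N}(|z|^2-1)^{-s}\bigr|\le|z|^{-N}\bigl((|z|^2-1)^{-a}+(|z|^2-1)^{-b}\bigr),
\]
and the right hand side is integrable over $\{|z|>1\}$. Hence $s\mapsto\mu_s\in L^1(\R^N)$ is holomorphic in the strip $0<\operatorname{Re}s<1$. Define $Q_s:L^\infty(\R^N)\to L^\infty(\Omega)$ by
\[
Q_sh(x):=\int_{\R^N}\mu_s(z)\,h\bigl(x+\tfrac12\delta(x)z\bigr)\,dz.
\]
This operator depends linearly on the density $\mu_s$, and its norm is at most the $L^1$ norm of the density. So $s\mapsto Q_s$ is holomorphic in the operator norm. The same holds for the operator $T_sh:=Q_s(1_\Omega h)$ on $L^\infty(\Omega)$. For $s\in(0,1)$, formula \eqref{eq:mean} says that
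\[
u_s=T_su_s+Q_s(1_{\R^N\setminus\Omega}\,g)\qquad\text{in }\Omega.
\]

The ball $B_{2\delta(x)}(x)$ contains the ball of radius $\delta(x)$ around a nearest boundary point. By the regularity of $\partial\Omega$, there is thus $\kappa>0$ with $|B_{2\delta(x)}(x)\setminus\Omega|\ge\kappa\,\delta(x)^N$ for all $x\in\Omega$. In other words, the set of $z$ with $2\le|z|<4$ and $x+\frac12\delta(x)z\notin\Omega$ has measure at least $2^N\kappa$. It follows that
\[
\|T_s\|\le1-2^N\kappa\min_{2\le|z|\le4}\mu_s(z)<1\qquad\text{for }s\in(0,1).
\]
By continuity, $\|T_s\|<1$ in a complex neighborhood of $(0,1)$. The function
\[
s\mapsto(I-T_s)^{-1}Q_s(1_{\R^N\setminus\Omega}\,g)\in L^\infty(\Omega)
\]
is holomorphic there, and it equals $u_s$ for real $s$.
\end{proof}

To identify the derivative, we use two standard facts. The first concerns a fixed order $s$. For $f\in L^\infty(\Omega)$, there is a unique bounded function $\GG_sf$ which vanishes outside $\Omega$ and solves $(-\Delta)^s\GG_sf=f$ in $\Omega$ in the sense of distributions. This Green operator is symmetric, that is, $\int_\Omega h\,\GG_sf\,dx=\int_\Omega f\,\GG_sh\,dx$ for $f,h\in L^\infty(\Omega)$; see \cite{BKK08,RS14}.

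Second, let $\phi\in C_c^\infty(\R^N)$ and $\psi:=L_\Delta\phi$. Since $\widehat\psi=2\log|\xi|\,\widehat\phi$, Fourier inversion shows that $\psi$ and all its derivatives are bounded, and that
\begin{equation}\label{eq:psi1}
\partial_t(-\Delta)^t\phi=(-\Delta)^t\psi\qquad\text{in $L^\infty(\R^N)$ for $t\in[0,1)$.}
\end{equation}
Here $(-\Delta)^0$ is the identity. Taking $t=0$, and using \eqref{eq:fraclap} and $c_{N,t}/t\to c_N$, we obtain, as in \cite[Theorem~1.1]{CW19},
\begin{equation}\label{eq:psi2}
\psi(y)=-c_N\int_{\R^N}\frac{\phi(x)}{|x-y|^N}\,dx\qquad\text{for }y\notin\supp\phi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(ii)]
For $x\in\Omega$ and $y\in\R^N$, the difference $|g(x)-g(y)|$ is bounded by a constant times $\min\{1,|x-y|^\alpha\}$. Hence, for $s\in(0,\frac\alpha2)$, the integral \eqref{eq:fraclap} defining $f_s(x)$ converges absolutely and may be differentiated in $s$, with bounds which are uniform in $x\in\Omega$ and locally uniform in $s$. By Fubini's theorem, it represents the distribution $(-\Delta)^sg$ in $\Omega$. Thus
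\begin{equation}\label{eq:weak}
\int_\Omega(g-u_s)(-\Delta)^s\phi\,dx=\int_\Omega f_s\phi\,dx\qquad\text{for }\phi\in C_c^\infty(\Omega),
\end{equation}
which means that $g-u_s=\GG_sf_s$. Fix such a $\phi$ and put $\psi=L_\Delta\phi$. The same argument, with $\psi$ in place of $g$, gives $\psi-\PP_s\psi=\GG_s(-\Delta)^s\psi$.

By part (i) and \eqref{eq:psi1}, we may differentiate \eqref{eq:weak} in $s$, and we obtain
\[
\int_\Omega\partial_su_s\,(-\Delta)^s\phi\,dx=\int_\Omega\GG_sf_s\,(-\Delta)^s\psi\,dx-\int_\Omega\phi\,(-\Delta)^{s+\Log}g\,dx.
\]
By \eqref{eq:poisson} and \eqref{eq:psi2}, we have $\PP_s\psi(z)=-\int_\Omega P_s^c(x,z)\phi(x)\,dx$ for $z\in\Omega$. The symmetry of $\GG_s$ therefore yields
\[
\int_\Omega\GG_sf_s\,(-\Delta)^s\psi\,dx=\int_\Omega f_s\,(\psi-\PP_s\psi)\,dz=\langle L_\Delta(1_\Omega f_s),\phi\rangle+\int_\Omega\phi\,\PP_s^cf_s\,dx.
\]
Fubini's theorem applies here because $0\le P_s^c(x,z)\le c_N\delta(x)^{-N}$. This proves \eqref{eq:deriv}. Uniqueness follows from uniqueness for \eqref{eq:main}.

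Suppose finally that $f_s\in L^1_0(\R^N)$. It suffices to show that $(-\Delta)^{s+\Log}g=L_\Delta f_s$ in $\Omega$. For $0\le t<\frac\alpha2-s$, put $\phi_t:=(-\Delta)^t\phi$. If $t>0$, this smooth function and its gradient are $O(|x|^{-N-2t})$ at infinity, so $\phi_t\in W^{1,1}(\R^N)$ in all cases. The operator $(-\Delta)^s:W^{1,1}(\R^N)\to L^1(\R^N)$ is bounded, since $s<\frac12$ and $\|h-h(\cdot+z)\|_{L^1}\le2\min\{1,|z|\}\|h\|_{W^{1,1}}$. Choose $\eta\in C_c^\infty(\R^N)$ with $\eta=1$ near the origin. Testing $(-\Delta)^sg=f_s$ with $\eta(\cdot/n)\phi_t$ and letting $n\to\infty$, we get
\[
\int_{\R^N}f_s\phi_t\,dx=\int_{\R^N}g\,(-\Delta)^{s+t}\phi\,dx=\int_\Omega f_{s+t}\,\phi\,dx.
\]
As $t\to0^+$, the quotients $(\phi_t-\phi)/t$ converge uniformly to $\psi$ by \eqref{eq:psi1}. Since $c_{N,t}=O(t)$, formula \eqref{eq:fraclap} shows that they are also bounded by a fixed multiple of $(1+|x|)^{-N}$. We may thus differentiate at $t=0$ by dominated convergence. The result is
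\[
\int_{\R^N}f_s\,L_\Delta\phi\,dx=\int_\Omega\phi\,(-\Delta)^{s+\Log}g\,dx,
\]
which is the required identity.
\end{proof}

\end{document}
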